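\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\Ch{{\mathfrak C}}
\def\HH{{\mathcal H}}
\def\sH{{\mathsf H}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Twisted homology groups for particles on one-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the homology of configuration spaces of trees with coefficients in an arbitrary quantum statistics, that is, in any finite-dimensional unitary representation of the tree braid group. The answer is a closed formula, valid in all degrees and for all numbers of particles. Its only input is the dimension of the space of invariants for each member of an explicit list of subgroups. For the trivial representation it reduces to the formula of Maci\k{a}\.zek and Sawicki. The formula holds for every cactus graph whose cycles contain at most two essential vertices, and we prove that this class is optimal. On every other connected graph there are two unitary statistics of four particles whose invariants have the same dimension for every subgroup, but whose second Betti numbers differ.
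\end{abstract}

\section{Introduction}
A quantum statistics of $n$ indistinguishable particles on a graph $\Gamma$ is a flat unitary bundle, or unitary local system, $L$ over the space $C_n(\Gamma)$ of $n$-element subsets of $\Gamma$ \cite{LM,MS2}. Graphs support many more statistics than the plane. Already for a tree, the abelian ones depend on a number of phases that grows with $n$ \cite{HKRS}. The twisted Betti numbers
\[\beta_m(L)=\dim H_m(C_n(\Gamma);L)\]
are the basic invariants of a statistics. They count the zero modes of the combinatorial Laplacian coupled to $L$, and they include the Betti numbers of all finite covers of $C_n(\Gamma)$.

For constant coefficients, trees are well understood. Farley \cite{Farley} showed that the homology groups are free. Maci\k{a}\.zek and Sawicki \cite{MS} expressed their ranks in closed form through the first Betti numbers for star graphs. Ramos \cite{Ramos} obtained the ranks from a module structure and showed that they depend only on the degree sequence. An, Drummond-Cole and Knudsen \cite{ADK1,ADK2} developed this structure for all graphs, and An and Kim \cite{AK} extended the formula to trees with loops. Less is known for other coefficients. For distinguishable particles, Chettih and L\"utgehetmann \cite{CL} proved that the homology for trees with loops is torsion-free. The result closest to ours is due to Hainaut, Knudsen and Wawrykow \cite{HKW}. They express the leading asymptotics, as $n\to\infty$, of the Betti numbers for distinguishable particles through the zeroth homology for graphs with some vertices removed.

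In this paper we show that on a tree such zeroth homology groups determine all the Betti numbers exactly, for every unitary statistics, abelian or not. The result is formula (\ref{eq:main}). It holds for a larger class of graphs, which we call thin. We also prove that no formula of this kind exists for any graph that is not thin.

Section \ref{sec:prelim} describes the chain complex and states the results. In section \ref{sec:detach} we derive a recurrence which detaches one vertex. We solve it in section \ref{sec:trees}, where we also treat anyons and recover the formula of \cite{MS}. Section \ref{sec:sharp} contains the converse. Several tools are borrowed. The reduced chain complex and its description as a mapping cone come from \cite{Sw,ADK1}. Our modules are a twisted version of those in \cite{Ramos,ADK2}, and a similar Koszul complex is used in \cite{HKW}. The covering in section \ref{sec:sharp} is an instance of the canonical completion of Haglund and Wise \cite{HW}.

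\section{Preliminaries}\label{sec:prelim}
\subsection{Configuration spaces as cube complexes}
Throughout, $\Gamma$ is a finite connected graph with at least one essential vertex, i.e.\ a vertex of degree at least three. Loops and multiple edges are allowed. We suppress vertices of degree two and delete those of degree one, which does not change the homotopy type of $C_n(\Gamma)$. Thus all vertices are essential, and an edge may have a free end. The letter $X$ denotes $\Gamma$ with finitely many points removed. Its vertex set is $V(X)$, the degree of $v$ is $d_v$, and $C(X)=\bigsqcup_kC_k(X)$. Local systems on $C(X)$ have finite-dimensional fibres over a field $\Bbbk$ and vanish for large $k$. A local system on $C_n(X)$ is extended by zero.

A \emph{state} $\sigma$ records which vertices are occupied and how many particles lie on each edge. We write states additively. The configurations in a given state form a contractible set, so a local system $L$ has a well-defined fibre $L(\sigma)$. Let $h$ be a half-edge at $v$, lying on the edge $e$. Sliding a particle from $v$ along $h$ gives an isomorphism
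\[\pi_h:\ L(\sigma+v)\to L(\sigma+e).\]
\'Swi\k{a}tkowski \cite{Sw} proved that $C(X)$ deformation retracts onto a cube complex whose $0$-cells are the states and whose cubes are simultaneous slides at distinct vertices. Hence a local system is the same as a family of spaces $L(\sigma)$ and isomorphisms $\pi_h$ such that slides at distinct vertices commute.

Fix a half-edge $h_w$ at every vertex $w$. The homology $H_*(C(X);L)$ is computed by
\begin{equation}\label{eq:complex}
\Ch(X;L)=\bigoplus_{W\subset V(X)}\ \bigoplus_{(h)}\ \bigoplus_{\sigma}L(\sigma+W),\qquad \partial=\sum_w\partial_w,\qquad \partial_w=\pm(\pi_h-\pi_{h_w}).
\end{equation}
Here $(h)$ selects a half-edge $h\ne h_w$ at each $w\in W$, and $\sigma$ runs over the states with all vertices empty. The degree is $|W|$, the map $\partial_w$ is zero unless $w\in W$, and the signs make the $\partial_w$ anticommute. Indeed, (\ref{eq:complex}) is the subcomplex of the cellular complex in which every vertex is empty or carries a difference $h-h_w$. If we impose this condition one vertex at a time, each quotient is the cone of an isomorphism.

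For a point $p\in X$, let $r_pL$ and $o_pL$ be the pullbacks of $L$ to $C(X\setminus p)$ under $x\mapsto x$ and $x\mapsto x\cup\{p\}$. They describe $p$ being empty and occupied, respectively. These operations commute for distinct points. For a finite set $Z\subset X$ and $O\subset Z$, we call
\[\{x\in C(X):\ x\cap Z=O\}\cong C(X\setminus Z)\]
a \emph{stratum}, and write $\beta_0^{Z,O}(L)$ for the dimension of its zeroth homology with coefficients in $L$. The components of a stratum correspond to the distributions of particles among the components of $X\setminus Z$. For unitary $L$, each of them contributes the dimension of the space of vectors fixed by its fundamental group.

We call $L$ \emph{tame} if its restriction to every stratum is semisimple. Unitary local systems are tame. So are rank-one local systems over any field, and local systems whose holonomy group is finite of order invertible in $\Bbbk$. If $L$ is tame, then so are $r_pL$ and $o_pL$.

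\subsection{Presentation of results}
Let $\tau$ be the simple graph on $V(X)$ in which two distinct vertices are adjacent when they are joined by an edge of $X$. We identify an edge of $\tau$ with the set of all edges of $X$ between its ends, and call it a \emph{link}. The graph $X$ is \emph{thin} if $\tau$ is a forest and every link consists of at most two edges. Equivalently, $X$ is a union of cacti in which each cycle contains at most two essential vertices. Trees and trees with loops are thin.

The \emph{theta graph} consists of two vertices joined by three edges. The \emph{net} is a triangle with a pendant edge at each vertex. A link with three or more edges contains a theta graph, and a cycle in $\tau$ yields a net. Hence a graph that is not thin has a subdivision containing a subdivided theta graph or net.

For $S\subset V(\Gamma)$, let $c(S)$ be the number of components of the forest $\tau-S$. For a set $F$ of links, let $\hat F$ be the set of midpoints of all edges in these links.

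\begin{theorem}\label{th:main}
Let $\Gamma$ be a thin graph, for example a tree, and let $L$ be a tame local system on $C_n(\Gamma)$. Then
\begin{equation}\label{eq:main}
\sum_m\beta_m(L)\,y^m=\sum_{S,F}y^{|S|+|F|}(1+y)^{c(S)}\sum_{O\subset Z}(-1)^{|S\setminus O|+|O\setminus S|}\Big(\prod_{v\in S\cap O}(d_v-1)\Big)\,\beta_0^{Z,O}(L),
\end{equation}
where $S$ runs over the subsets of $V(\Gamma)$, $F$ runs over the sets of links of $\tau-S$, and $Z=S\cup\hat F$.
\end{theorem}

\begin{theorem}\label{th:sharp}
If $\Gamma$ is not thin, then $\pi_1(C_4(\Gamma))$ has finite-dimensional unitary representations $L$ and $L'$ such that
\[\dim L^\Pi=\dim (L')^\Pi\ \text{ for every subgroup }\Pi,\qquad\text{but}\qquad \beta_2(L)\ne\beta_2(L').\]
\end{theorem}

\noindent Thus the numbers $\beta_0^{Z,O}$ determine the Betti numbers of all unitary statistics on $\Gamma$, for all $n$, if and only if $\Gamma$ is thin. Tameness cannot be dropped from theorem \ref{th:main} even for a tree (remark \ref{rem:tame}).

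The idea behind (\ref{eq:main}) is the following. A single vertex contributes a two-term complex, and so a kernel and a cokernel. The cokernel is a zeroth homology group. The kernel turns out to be free with respect to adding particles along the link which leads towards a chosen root. Its generators can therefore be counted by an Euler characteristic. Freeness is a form of Hilbert's syzygy theorem in at most two variables, which explains the bound on the size of links.

\section{Detaching a vertex}\label{sec:detach}
We interpolate between the full homology and the zeroth homology. Let $K\subset V(X)$. First, take the homology of $\Ch(X;L)$ with respect to $\sum_{w\notin K}\partial_w$. The maps $\partial_w$ with $w\in K$ act on the result. Second, take the part with $W\cap K=\emptyset$, modulo the images of these maps. Denote the resulting graded space by $\HH(X,K;L)$ and its Poincar\'e polynomial in $y$ by $\Phi(X,K;L)$. Then
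\[\HH(X,\emptyset;L)=H_*(C(X);L),\qquad \HH(X,V(X);L)=H_0(C(X);L).\]
We extend $\Phi$ linearly to formal integer combinations of local systems.

For the rest of this section, fix a vertex $u\notin K$ and a set $P$ of at most two edges, each joining $u$ to a vertex of $K$. The set $P$ may be empty. Let $\hat P$ be the set of midpoints of these edges. We assume that
\begin{equation}\label{eq:cut}
\text{the component $A$ of $X\setminus\hat P$ containing $u$ contains no vertex of $K$.}
\end{equation}
Write $X\setminus\hat P=A\sqcup B$. Each $e\in P$ has one half in $A$ and one in $B$, and we denote both by $e$.

For a local system $M$ on $C(B)$ and $e\in P$, define the shift $s_eM$ by $(s_eM)(\sigma)=M(\sigma+e)$. For $c\in\NN^P$ put $s^c=\prod_es_e^{c_e}$. Let $\mathcal A$ be the category of those $M$ for which all the $s^cM$ are semisimple. It is closed under shifts, finite direct sums, subobjects and quotients, and its short exact sequences split.

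A \emph{module} is an object $N$ of $\mathcal A$ with commuting maps of local systems $x_e:s_eN\to N$, $e\in P$. The \emph{free module} on $U\in\mathcal A$ is
\[\Fr(U)=\bigoplus_{c\in\NN^P}s^cU,\]
with $x_e$ given by the identities $s_es^cU=s^{c+e}U$. Only finitely many summands are nonzero. Module maps $\Fr(U)\to N$ correspond to maps of local systems $U\to N$.

\begin{lemma}\label{lem:free}
The kernel of a map between free modules is free.
\end{lemma}
\begin{proof}
For a module $N$, let $T_j(N)$ be the homology of its Koszul complex. For $P=\{e,f\}$ this complex is
\[s_es_fN\to s_eN\oplus s_fN\to N,\]
for $P=\{e\}$ it is $s_eN\to N$, and for $P=\emptyset$ it is $N$. A short exact sequence of modules gives a long exact sequence of the $T_j$. We have $T_j=0$ for $j>2$. We also have $T_0(\Fr U)=U$ and $T_j(\Fr U)=0$ for $j>0$. Finally, $T_0(N)=0$ implies $N=0$, because $s_eN$ vanishes at the largest number of particles where $N$ is nonzero.

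Let $\varphi$ be a map of free modules and $R=\ker\varphi$. Then
\[T_1(R)\cong T_2(\im\varphi)\cong T_3(\coker\varphi)=0.\]
Put $U=T_0(R)$. The projection $R\to U$ has a section in $\mathcal A$, which gives a module map $\Fr(U)\to R$ inducing an isomorphism on $T_0$. The cokernel of this map has $T_0=0$, so the map is onto. Since $T_1(R)=0$, its kernel has $T_0=0$ as well. Hence $R\cong\Fr(U)$.
\end{proof}

\begin{theorem}\label{th:rec}
Assume (\ref{eq:cut}) and let $L$ be tame. Put $K'=K\cup\{u\}$. Then
\begin{align}
\Phi(X,K;L)=\Phi(X,K';L)&+y\,\Phi\Big(X\setminus\hat P,\,K';\,\prod_{p\in\hat P}(r_p-o_p)L\Big)\nonumber\\
&+y\,\Phi\big(X\setminus u,\,K;\,((d_u-1)o_u-r_u)L\big).\label{eq:rec}
\end{align}
\end{theorem}
\begin{proof}
\emph{Step 1: the complex of $A$.} For a state $\sigma$ of $A$, define a local system on $C(B)$ by $L_\sigma(\sigma')=L(\sigma+\sigma')$. The numbers of particles on the two halves of $e\in P$ are added here. Each $L_\sigma$ is semisimple, by tameness applied to $Z=\hat P\cup V(A)$. Moreover $s_eL_\sigma=L_{\sigma+e}$, so $L_\sigma\in\mathcal A$. Formula (\ref{eq:complex}) for $A$, with the $L_\sigma$ in place of the fibres, therefore defines a complex of modules $N$. The maps $x_e$ are the identities $s_eL_\sigma=L_{\sigma+e}$.

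Let $A'$ be $A$ with $u$ and the halves of the edges of $P$ removed. Form the same complex for $A'$, once with $u$ empty and once with $u$ occupied. Call the first $Q_0$, and let $Q_1$ be the sum of $d_u-1$ copies of the second. No vertex of $A'$ meets an edge of $P$, so
\[N=\Cone\big(\partial_u:\Fr(Q_1)\to\Fr(Q_0)\big).\]
Exact sequences in $\mathcal A$ split, so $Q_i$ is chain homotopy equivalent to its homology $U_i$, a graded object with zero differential. Applying $\Fr$, we find that $N$ is chain homotopy equivalent, as a complex of modules, to the cone of a degree-preserving module map
\[\varphi:\Fr(U_1)\to\Fr(U_0).\]
Put $R=\ker\varphi$ and $G=\coker\varphi$. By lemma \ref{lem:free}, $R\cong\Fr(U)$ for a graded object $U$ of $\mathcal A$.

\emph{Step 2: gluing to $B$.} Let $M$ be a complex of modules. Define $\Ch_P(M)$ in the same way as $\Ch(B;M)$, with two changes. Only states with no particles on the edges of $P$ are used, and each slide onto $e\in P$ is followed by $x_e$. Comparing summands gives
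\begin{equation}\label{eq:glue}
\Ch_P(N)=\Ch(X;L),\qquad \Ch_P(\Fr U)=\Ch(B;U).
\end{equation}
Let $\sH(M)$ be the homology of $\Ch_P(M)$ with respect to the differential of $M$ together with the $\partial_w$ for $w\in V(B)\setminus K$. Let $\Psi(M)$ be obtained from $\sH(M)$ by the second step in the definition of $\HH$. Both functors are additive and turn chain homotopy equivalences into isomorphisms.

The maps $x_e$ occur only in the $\partial_w$ with $w\in K$. So, as a graded vector space, $\sH(M)$ is an additive functor of the underlying complex of local systems. In $\mathcal A$, the map $\varphi$ is a direct sum of an isomorphism and the zero map $R\to G$. Hence
\[\ker\sH(\varphi)=\sH(R),\qquad\coker\sH(\varphi)=\sH(G).\]
The long exact sequence of the cone now becomes
\[0\to\sH(G)\to\sH(\Cone\varphi)\to\sH(R)[1]\to0,\]
where $[1]$ raises degrees by one. The inclusion of complexes of modules $R[1]\to\Cone\varphi$ splits this sequence, compatibly with all the $\partial_w$, $w\in K$. By (\ref{eq:glue}),
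\begin{equation}\label{eq:split}
\HH(X,K;L)\cong\Psi(G)\oplus\Psi(R)[1]\cong\Psi(G)\oplus\HH(B,K;U)[1].
\end{equation}

\emph{Step 3: identifying the terms.} In the computation of $\HH(X,K';L)$, the map $\partial_u$ is left out of the first step. That step then yields $\sH(\Fr U_1)$ and $\sH(\Fr U_0)$, and $\partial_u$ acts as $\sH(\varphi)$. Its cokernel is $\sH(G)$, so
\begin{equation}\label{eq:id1}
\HH(X,K';L)\cong\Psi(G).
\end{equation}
For $J\subset P$, put $s^J=\prod_{e\in J}s_e$. Let $L^J$ be the pullback of $L$ to $C(X\setminus\hat P)$ in which exactly the midpoints of the edges in $J$ are occupied. Then $\Ch(X\setminus\hat P;L^J)=\Ch(B;s^JN)$. The argument for (\ref{eq:id1}), with $\Ch(B;s^J\,\cdot\,)$ in place of $\Ch_P$, gives
\begin{equation}\label{eq:id2}
\HH(X\setminus\hat P,K';L^J)\cong\HH(B,K;s^JG).
\end{equation}
Finally, $X\setminus u\cong A'\sqcup B$. Thus $\Ch(B;Q_0)=\Ch(X\setminus u;r_uL)$, and $\Ch(B;Q_1)$ is the sum of $d_u-1$ copies of $\Ch(X\setminus u;o_uL)$. Since $Q_i\simeq U_i$,
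\begin{equation}\label{eq:id3}
\Phi(B,K;U_1)-\Phi(B,K;U_0)=\Phi\big(X\setminus u,K;((d_u-1)o_u-r_u)L\big).
\end{equation}

\emph{Step 4: counting the generators of $R$.} In the Grothendieck group of $\mathcal A$ we have, in each degree,
\[[R]=[\Fr U_1]-[\Fr U_0]+[G].\]
The operator $\prod_{e\in P}(1-s_e)$ sends $[\Fr U]$ to $[U]$, and likewise for $U_0$ and $U_1$. Therefore
\[[U]=[U_1]-[U_0]+\sum_{J\subset P}(-1)^{|J|}[s^JG].\]
The function $\Phi(B,K;\cdot)$ is additive on direct sums, and exact sequences in $\mathcal A$ split. So we may apply it to this identity. Substituting (\ref{eq:id1})--(\ref{eq:id3}) into (\ref{eq:split}) gives (\ref{eq:rec}).
\end{proof}

\section{Thin graphs and tree graphs}\label{sec:trees}
We now solve the recurrence. Put
\[\Delta_{S,F}=\prod_{v\in S}\big((d_v-1)o_v-r_v\big)\prod_{p\in\hat F}(r_p-o_p).\]
The inner sum in (\ref{eq:main}) is $\beta_0(\Delta_{S,F}L)$, with $\beta_0$ extended linearly.

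\begin{proof}[Proof of theorem \ref{th:main}]
Let $X$ be thin and let $L$ be tame. Suppose that $K$ meets each component of $\tau$ in a subtree or not at all. We claim that
\begin{equation}\label{eq:general}
\Phi(X,K;L)=\sum_{S,F}y^{|S|+|F|}(1+y)^{c_K(S)}\,\beta_0(\Delta_{S,F}L).
\end{equation}
Here $S\subset V(X)\setminus K$, the set $F$ consists of links of $\tau-S$ which do not have both ends in $K$, and $c_K(S)$ counts the components of $\tau-S$ disjoint from $K$. The theorem is the case $K=\emptyset$.

We use induction on $|V(X)\setminus K|$. If $K=V(X)$, both sides equal $\beta_0(L)$. Otherwise there are two cases.

Suppose that some $u\notin K$ is adjacent to $K$ in $\tau$. Since $\tau$ is a forest, exactly one link $P$ joins $u$ to $K$, and (\ref{eq:cut}) holds. The inductive hypothesis applies to the three terms on the right of (\ref{eq:rec}). The first gives the summands of (\ref{eq:general}) with $u\notin S$ and $P\notin F$. The second gives those with $u\notin S$ and $P\in F$. The exponent of $1+y$ is correct for both, because the two ends of $P$ lie in $K'$ and one lies in $K$. The third term gives the summands with $u\in S$.

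If there is no such vertex, take any $u\notin K$ and $P=\emptyset$. The component of $u$ is disjoint from $K$, so (\ref{eq:cut}) holds. The first two terms of (\ref{eq:rec}) add up to $(1+y)\Phi(X,K';L)$. This gives the summands with $u\notin S$, for which $c_K(S)=c_{K'}(S)+1$. The third term again gives those with $u\in S$.
\end{proof}

For an abelian statistics, $\beta_0^{Z,O}$ is the number of components of the stratum on which the holonomy is trivial. Thus (\ref{eq:main}) determines the Betti numbers at every point of the character torus. Permutation representations give the next consequence.

\begin{coro}
Let $\Gamma$ be thin. The rational Betti numbers of a finite cover of $C_n(\Gamma)$ are given by (\ref{eq:main}), with $\beta_0^{Z,O}$ equal to the number of components of the preimage of the stratum. The integral homology of the cover has no $p$-torsion unless $p$ divides the order of the monodromy group.
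\end{coro}
\begin{proof}
Apply theorem \ref{th:main} to the pushforward of the constant local system. It is tame in characteristic $0$ and in every characteristic not dividing that order. The right side of (\ref{eq:main}) is the same for all these fields, so the last claim follows from the universal coefficient theorem.
\end{proof}

Let now $T$ be a tree drawn in the plane. Every unitary representation $\rho$ of the Artin braid group $\Br_n$ restricts to a statistics $L_\rho$ on $C_n(T)$. Take commuting variables $z_1,z_2,\dots$ and put $\Omega=1+z_1+z_2+\cdots$. Define a linear functional on power series by
\[\langle z_{k_1}\cdots z_{k_r}\rangle_\rho=\dim\rho^{\Br_{k_1}\times\dots\times\Br_{k_r}}\quad\text{if }k_1+\dots+k_r=n,\]
and by zero on all other monomials. Let $\ell(S)$ be the number of links of $\tau-S$, and let $i(S)$ be the number of components of $T\setminus S$ which are intervals.

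\begin{coro}\label{cor:plane}
The polynomial $\sum_m\beta_m(L_\rho)y^m$ equals
\begin{equation}\label{eq:plane}
\Big\langle\sum_{S\subset V(T)}y^{|S|}\,\frac{\prod_{v\in S}((d_v-1)z_1-1)}{(1-z_1)^{i(S)}}\,\big((1+y)\Omega\big)^{c(S)}\,\big(1+y(1-z_1)\Omega\big)^{\ell(S)}\Big\rangle_\rho .
\end{equation}
\end{coro}
\begin{proof}
Shrink the components of $T\setminus Z$ slightly and enclose them in disjoint discs that miss $Z$. The braid group of $k$ particles on an interval is trivial. On a component with an essential vertex it maps onto the group $\Br_k$ of the disc, since exchanges on a $Y$-subgraph give the Artin generators. So the image in $\Br_n$ of the fundamental group of a component of a stratum is conjugate to a product of the corresponding $\Br_k$. Its conjugacy class does not depend on the order of the factors.

Hence an interval contributes $(1-z_1)^{-1}$, any other component contributes $\Omega$, and an occupied point contributes $z_1$. For $Z=S\cup\hat F$ there are $i(S)$ intervals and $c(S)+|F|$ other components. Summing (\ref{eq:main}) over $O$ and $F$ gives (\ref{eq:plane}).
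\end{proof}

For bosons we put $z_k=t^k$ and take the coefficient of $t^n$. We have $c(S)+\ell(S)=|V(T)\setminus S|$ and $c(S)+i(S)=1+\sum_{v\in S}(d_v-1)$, so the sum factorises:
\[\sum_{n,m}\beta_m(C_n(T))\,t^ny^m=\frac1{1-t}\prod_{v\in V(T)}\big(1+y(1-t)b_v(t)\big),\qquad b_v(t)=\frac1{1-t}+\frac{(d_v-1)t-1}{(1-t)^{d_v}}.\]
The case of one vertex shows that $b_v$ generates the first Betti numbers for the star at $v$. The coefficient of $y^m$ is $(1-t)^{m-1}\sum_{|W|=m}\prod_{v\in W}b_v(t)$, which is the formula of \cite{MS}.

For fermions, and for abelian anyons with any exchange phase other than $1$, we put $z_1=t$ and $\Omega=1+t$. The same substitution, with an overall factor $\dim\rho$, applies to all non-abelian anyons whose exchange matrix has no eigenvalue $1$. If $c_v$ is the number of links at $v$, then for abelian anyons and $n\ge4$ we obtain
\[\beta_1=[t^n]\sum_v\frac{((d_v-1)t-1)(1+t)^{c_v}}{(1-t)^{d_v-c_v}}.\]
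For $n=6$ this equals $26$ and $27$ on the two trees with four essential vertices, all trivalent. So, unlike the bosonic Betti numbers, the anyonic ones are not determined by the degree sequence.

\section{When are the invariants not enough?}\label{sec:sharp}
To prove theorem \ref{th:sharp}, we make a Betti number detect whether two rotation axes are perpendicular. Dimensions of invariants will not detect this.

Let $a$ and $b=b_t$ be rotations of $\mathbb R^3$ through $\arccos\frac13$, about axes which meet at an angle $t\in(0,\pi)$. Let $\mathsf F$ be the free group on two letters. Sending the letters to $a$ and $b_t$, and letting $\pm1$ act by scalars, we get a unitary representation $\rho_t$ of $\mathsf F\times\{\pm1\}$ on $\CC^3$. Call $t$ \emph{free} if $\mathsf F$ acts faithfully. It is classical that $t=\pi/2$ is free \cite[Theorem 2.1]{Wagon}. Every word is analytic in $t$, so all but countably many $t$ are free.

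\begin{lemma}\label{lem:inv}
For every subgroup $\Pi\subset\mathsf F\times\{\pm1\}$, the dimension of $\rho_t^\Pi$ is the same for all free $t$.
\end{lemma}
\begin{proof}
A free group of rotations contains no half-turn. So an element $(w,-1)$ fixes no nonzero vector. If $\Pi$ has no such element, then $\Pi\subset\mathsf F$. The dimension is then $3$ for trivial $\Pi$ and $1$ for infinite cyclic $\Pi$. It is $0$ for non-abelian $\Pi$, since rotations with a common axis commute.
\end{proof}

We will use the following fact. For nontrivial rotations $a'$ and $b'$, the image of $b'-1$ is the plane perpendicular to the axis of $b'$. Hence
\begin{equation}\label{eq:null}
\dim\ker\big((a'-1)(b'-1)\big)=\begin{cases}2&\text{if the axes are perpendicular,}\\1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:jump}
Let $\Gamma_0$ be the theta graph or the net. There is a homomorphism $\psi:\pi_1(C_4(\Gamma_0))\to\mathsf F\times\{\pm1\}$ such that $M_t=\rho_t\circ\psi$ has $\beta_2(M_t)=2$ for $t=\pi/2$ and $\beta_2(M_t)=1$ for all other $t$.
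\end{lemma}
\begin{proof}
\emph{The theta graph.} Call the vertices $u,v$ and the edges $x_1,x_2,x_3$. Use the slides onto $x_1$ to identify each state with one in which both vertices are empty. The fundamental groupoid then has objects $(i,j)$ with $i+j\le4$, the numbers of particles on $x_2$ and $x_3$. It is generated by moves $u_2,u_3,v_2,v_3$, which start at $(i,j)$ with $i+j\le3$. The move $u_k$ carries a particle from $x_1$ to $x_k$ through $u$, and $v_k$ does so through $v$. The relations say that each $u_k$ commutes with each $v_l$, starting at any $(i,j)$ with $i+j\le2$.

Contract the spanning tree formed by all the moves $u_3$ and by the moves $v_2$ with $j=0$. The relations between $u_3$ and $v_2$ make every $v_2$ trivial. Those between $u_2$ and $v_2$ show that $u_2=g_j$ depends only on $j$. Those between $u_3$ and $v_3$ show that $v_3=f_i$ depends only on $i$. What remains is
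\[g_{j+1}f_i=f_{i+1}g_j,\qquad i+j\le2.\]
The four relations with exactly one of $i,j$ equal to zero eliminate $g_2,g_3,f_2,f_3$. In particular, $g_2=f_1g_1f_0^{-1}$ and $f_2=g_1f_1g_0^{-1}$. Put $f=f_0$, $g=g_0$, $\alpha=f^{-1}f_1$ and $\omega=g^{-1}g_1$. The relation for $(0,0)$ is $g_1f=f_1g$, and the one for $(1,1)$ becomes $f_1g\,\omega\alpha=g_1f\,\alpha\omega$. Hence
\[\pi_1(C_4(\Gamma_0))=\langle f,g,\alpha\mid\alpha\omega\alpha^{-1}\omega^{-1}\rangle,\qquad\omega=g^{-1}f\alpha gf^{-1}.\]
The space $C_4(\Gamma_0)$ is aspherical and finite-dimensional \cite{Abrams,Sw}, so this group is torsion-free. The relator is thus a nontrivial word which is not a proper power. By Lyndon's theorem \cite{Lyndon}, the presentation complex is then aspherical too, and so it computes the homology.

Define $\psi$ by $\alpha\mapsto a$ and $f,g\mapsto a^{-1}b$. Then $\omega\mapsto a$, so the relation holds. The Fox derivative of the relator is $(1-\omega)\partial\alpha+(\alpha-1)\partial\omega$. With respect to $\alpha$ it maps to $0$. With respect to $g$ and $f$ it maps to $\pm(a-1)(1-b^{-1})a$. So $\beta_2(M_t)$ is the nullity of this matrix, and (\ref{eq:null}) applies.

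\emph{The net.} We start with a local computation. Consider a trivalent vertex with edges $x,x',z$, where $z$ is pendant. Let all fibres be the same space, and let the slides onto $x$ and $z$ be the identity. Let the slide onto $x'$ be an operator $\lambda_j$, where $j$ is the number of particles on $z$. Write states as monomials in the edges, and call the number of particles the weight. Take the distinguished half-edge on $x$. The two generators of (\ref{eq:complex}) at this vertex have boundaries $z-x$ and $\lambda_jx'-x$. Multiplication by $z-x$ is injective, so we may cancel the first generator and put $z=x$ in degree zero. This is a homotopy equivalence over the polynomial ring in the remaining edges. It leaves generators $\gamma_j$, $j\ge0$, the multiples of the second generator by $z^j$. They have weight $j+1$ and satisfy
\begin{equation}\label{eq:local}
\partial\gamma_j=x^j(\lambda_jx'-x).
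\end{equation}

In the net, let the $i$th vertex lie between the edges $x=x_{i-1}$ and $x'=x_i$ of the triangle, where $x_0=x_3$. At this vertex take $\lambda_1=\phi_ia_i$ and $\lambda_j=\phi_i$ for $j\ne1$, where
\[(\phi_1,a_1)=(-b,a),\qquad(\phi_2,a_2)=(\phi_3,a_3)=(1,-1).\]
Only one vertex has non-scalar slides, so slides at distinct vertices commute. This defines $\psi$. Put $\delta_i=\phi_ix_i-x_{i-1}$, and change the basis at the $i$th vertex as follows. We keep $\gamma_0$, whose boundary is $\delta_i$. We replace $\gamma_1$ by $\epsilon_i=\gamma_1-x_{i-1}\gamma_0a_i$, whose boundary is $(a_i-1)x_{i-1}^2$. For $j\ge2$ we replace $\gamma_j$ by the cycle $\gamma_j-x_{i-1}^j\gamma_0$, of weight at least $3$. We rescale $\epsilon_2$ and $\epsilon_3$ so that their boundaries are $x_1^2$ and $x_2^2$.

Any subset of the $\delta_i$ is a regular sequence on $\CC^3[x_1,x_2,x_3]$. For the full set this uses the invertibility of $\phi_1-1=-b-1$. The terms containing one of the above cycles form a direct summand. In weight $4$, the rest of such a term has weight at most $1$, so it lies in the Koszul complex of two of the $\delta_i$. This summand therefore contributes only to $H_1$.

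Filter the complementary summand by the number of $\epsilon$'s. The graded piece containing the $\epsilon_i$ with $i\in I$ is a Koszul complex. Its homology is $\CC^3[x_1,x_2,x_3]/(\delta_i:i\notin I)$, placed in degree $|I|$ and shifted in weight by $2|I|$. In weight $4$ this is $\CC^3$ for $|I|=1,2$ and zero otherwise. So $H_2$ is the kernel of the induced map from $|I|=2$ to $|I|=1$, namely
\[\xi\epsilon_1\epsilon_2+\eta\epsilon_1\epsilon_3+\zeta\epsilon_2\epsilon_3\ \mapsto\ x_1^2\Big(-(\xi+\eta)\epsilon_1+b^2\big((a-1)\xi-\zeta\big)\epsilon_2+\big(b^2(a-1)\eta+\zeta\big)\epsilon_3\Big).\]
The kernel is given by $\eta=-\xi$, $\zeta=(a-1)\xi$ and $(b^2-1)(a-1)\xi=0$. Again (\ref{eq:null}) applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:sharp}]
Choose a subdivision of $\Gamma$ which contains a subdivided theta graph or net $\Gamma_0$. Let $D_0\subset D$ be the discrete configuration spaces of four particles on $\Gamma_0$ and $\Gamma$. Their cells are the sets of four pairwise disjoint vertices or closed edges. For a fine enough subdivision they are deformation retracts of $C_4(\Gamma_0)$ and $C_4(\Gamma)$ \cite{Abrams}.

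We construct a finite cover of $D$ which retracts onto $D_0$, following \cite{HW}. A vertex $s$ of $D_0$ is a set of four vertices of $\Gamma_0$. For an edge $e$ of $\Gamma_0$, let $\theta_e$ act on these sets by transposing the ends of $e$. For other edges of $\Gamma$, let $\theta_e$ be the identity. The involutions $\theta_e$ commute for disjoint edges. So there is a finite cover $\kappa:D'\to D$ whose vertices are the pairs $(x,s)$ of vertices of $D$ and $D_0$, and in which moving a particle of $x$ along $e$ replaces $s$ by $\theta_es$.

The map $(x,s)\mapsto s$ extends to a map $r:D'\to D_0$. A cube at $(x,s)$ is projected onto the cube at $s$ spanned by those of its edges which lie in $\Gamma_0$ and have exactly one end in $s$. The map $s\mapsto(s,s)$ embeds $D_0$ in $D'$, and $r$ is a retraction onto this copy.

Put $L_t=\kappa_*r^*M_t$. This is a unitary local system on $D$, and
\[H_2(D;L_t)\cong H_2(D';r^*M_t)\cong H_2(D_0;M_t)\oplus H_2(D',D_0;r^*M_t).\]
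The last summand is the homology of a finite complex whose differentials depend continuously on $t$. So its dimension near $\pi/2$ is at most its dimension at $\pi/2$. By lemma \ref{lem:jump}, $\beta_2(L_t)<\beta_2(L_{\pi/2})$ for all $t\ne\pi/2$ close to $\pi/2$. Choose such a $t$ which is free.

Let $\Pi\subset\pi_1(D)$ be any subgroup. The space $L_t^\Pi$ is a direct sum over the orbits of $\Pi$ on a fibre of $\kappa$. Each orbit contributes the invariants of $\rho_t$ under the image of a stabiliser by $\psi\circ r_*$. These images do not depend on $t$. By lemma \ref{lem:inv}, $\dim L_t^\Pi=\dim L_{\pi/2}^\Pi$.
\end{proof}

\begin{rem}\label{rem:tame}
Formula (\ref{eq:main}) fails without tameness. Let $T$ be the tree with two trivalent vertices joined by an edge $x$, and let $n=4$. At the $i$th vertex use (\ref{eq:local}) with $\lambda_j=q_i^j$, where $q_1,q_2$ are commuting invertible operators. Cancelling $\gamma_0$ sets $x'=x$. This leaves one generator of weight $2$, with boundary $(q_i-1)x^2$, and generators of higher weight. Hence $H_2$ is the space of vectors fixed by both $q_1$ and $q_2$. On a component of a stratum, the holonomy group is generated by those $q_i$ whose vertex lies in a component of $T\setminus Z$ carrying at least two particles.

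Now compare the operators $q_i=1+w_i$ on $\CC[w_1,w_2]/(w_1,w_2)^2$ with $q_1=\mathrm{diag}(1,1,-1)$ and $q_2=\mathrm{diag}(1,-1,1)$. In both cases the coinvariants under no operator, one operator and both operators have dimensions $3$, $2$ and $1$. So all the numbers $\beta_0^{Z,O}$ agree. However, $\beta_2=2$ in the first case and $\beta_2=1$ in the second.
\end{rem}

\section{Summary}
The closed formula for the homology of particles on a tree extends from bosons to all unitary statistics, and from trees to thin graphs. For any other connected graph, the dimensions of invariants of subgroups do not determine the Betti numbers, already for four particles.

Two questions remain open here. Our method works over a field and needs semisimplicity, so it does not describe the torsion of a finite cover at primes dividing the order of its monodromy group. We have also not computed the twisted homology for graphs which are not thin. Section \ref{sec:sharp} shows that any such computation must take into account the relative position of invariant subspaces as well as their dimensions.

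\end{document}
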